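\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Open Saito theory via polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Basalaev and A.~Buryak extended the Saito Frobenius manifolds of types $A$ and $D$ to flat F-manifolds of one more dimension and computed the resulting solutions of the open WDVV equations. We give a short elementary proof of their theorem. The Hessian of the open potential of type $A$ is the polynomial part of a matrix of rank one, so a single division with remainder gives both the flat coordinates and the extended product. Type $D$ follows from type $A$ by a substitution. In the last section we derive their classification of homogeneous polynomial solutions for Coxeter groups by counting the elements of an orbit.
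\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In flat coordinates $t^1,\ldots,t^N$, a Frobenius manifold in the sense of B.~Dubrovin~\cite{Dub96} is given by a constant metric $\eta$ and a potential $F$ such that the functions
$$
c^\gamma_{\alpha\beta}:=\eta^{\gamma\mu}\p_\mu\p_\alpha\p_\beta F,\qquad \p_\alpha:=\frac{\p}{\p t^\alpha},
$$
are the structure constants of an associative product $\circ$ with unit $\p_1$. (A Greek index occurring both up and down is summed from $1$ to $N$.) Associativity is the system of {\it WDVV equations} for $F$. Basic examples, due to K.~Saito and B.~Dubrovin~\cite{Sai83,Dub98}, live on the bases of the universal unfoldings of simple singularities.

\bigskip

Open Gromov--Witten theory~\cite{HS12} leads to a second function $F^o(t^1,\ldots,t^N,s)$, subject to the {\it open WDVV equations}
\begin{align}
c^\mu_{\alpha\beta}\,\p_\mu\p_\gamma F^o+\p_\alpha\p_\beta F^o\;\p_s\p_\gamma F^o&=c^\mu_{\gamma\beta}\,\p_\mu\p_\alpha F^o+\p_\gamma\p_\beta F^o\;\p_s\p_\alpha F^o,\label{eq:open1}\\
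c^\mu_{\alpha\beta}\,\p_\mu\p_s F^o+\p_\alpha\p_\beta F^o\;\p_s^2F^o&=\p_s\p_\alpha F^o\;\p_s\p_\beta F^o,\label{eq:open2}
\end{align}
where $1\le\alpha,\beta,\gamma\le N$, and to the unit condition
\begin{gather}\label{eq:unit}
\p_1\p_\alpha F^o=0,\qquad\p_1\p_sF^o=1.
\end{gather}
The main result of A.~Basalaev and A.~Buryak~\cite[Theorems~5.1 and~5.2]{BB21} says that, for the singularities $A_N$ and $D_N$, adjoining one element to the Jacobian ring of the unfolding produces an explicit solution of this system. In type $A$ the solution is the generating series of extended $r$-spin theory. We give a new proof of this result, stated below as Theorems~\ref{theorem:A} and~\ref{theorem:D}.

\bigskip

In type $A$ the original proof quotes two earlier theorems: the $r$-spin series satisfies the open WDVV equations~\cite{BCT19}, and its $s$-derivative is the unfolding written in flat coordinates (see~\cite{Bur18}, and also~\cite{GKT22}). In type $D$ it verifies a family of combinatorial identities using the formula of M.~Noumi and Y.~Yamada for the flat coordinates~\cite{NY98}.

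Other approaches start from a Landau--Ginzburg superpotential. A.~Alcolado~\cite{Alc17} found a criterion for a primitive of the superpotential to solve the open WDVV equations and checked it for $A_N$. G.~Almeida~\cite{Alm25} applied it to Hurwitz spaces by means of oscillatory integrals, and S.~Ma~\cite{Ma26} by means of Cauchy kernels. The solutions of types $A$ and $D$ were also recovered by S.~Ma~\cite{Ma25} as reductions of infinite-dimensional ones, and by A.~Basalaev and A.~Rarovskii~\cite{BR26} by degenerating a Hurwitz space with an additional pole. These works cover many more Frobenius manifolds than we do.

\bigskip

Our proof starts from the explicit polynomial $F^o_{A_N}$ instead. By the binomial theorem, its Hessian is the polynomial part of a matrix of rank one. This tells us the result of dividing $\p_s\p_\alpha F^o\,\p_s\p_\beta F^o$ by $\p_s^2F^o$. The quotient is $\p_\alpha\p_\beta F^o$, which is the statement about the product. The top coefficient of the remainder is constant, which says that the variables $t^\alpha$ are flat. Restricting the same division to even polynomials settles type $D$. We need no formula for the flat coordinates, no theory of Hurwitz spaces or integrable hierarchies, and no separate argument for the part of $F^o$ that is independent of $s$. The two theorems quoted in the original proof come out as consequences.

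The tools are classical. Lemma~\ref{lemma:hessian} is the residue form of Lagrange inversion. Division by the derivative of the superpotential, and polynomial parts of its fractional powers, go back to~\cite{DVV91}. The description of the flat coordinates of $A_N$ by an inverse series is in~\cite{Dub96}. The simplification comes from running this calculus backwards, from the open potential to the Frobenius manifold.

\bigskip

The paper~\cite{BB21} also classifies, group by group, the homogeneous polynomial solutions for the Frobenius manifolds of finite irreducible Coxeter groups. Section~\ref{section:coxeter}, which is not needed for the main result, gives a uniform proof: the roots of $\p_sF^o$ are linear forms permuted by the group, and their number is at most the Coxeter number. The link between superpotentials and periods behind this is due to B.~Dubrovin~\cite{Dub99}. For its relation to the open WDVV equations see A.~Arsie and P.~Lorenzoni~\cite{AL26}, who recover periods from the zeros of a superpotential, and A.~Proserpio and I.~Strachan~\cite{PS26}.


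\section{Flat F-manifolds and the open WDVV equations}\label{section:flat}

A {\it flat F-manifold}~\cite{Man05} is a complex manifold with a product $\circ$ on its tangent bundle, a unit~$e$ and a connection $\nabla$, such that $\nabla e=0$ and $\nabla+z\circ$ is flat and torsion free for every $z\in\CC$. We use only the description in coordinates. Suppose that a commutative associative product has the unit $\p_1$ and that its structure constants are the second derivatives $\p_b\p_cF^a$ of some functions $F^a$. Declaring the coordinates flat then gives a flat F-manifold, and $(F^a)$ is called its {\it vector potential}.

Let $F$ be a Frobenius potential and put $t^{N+1}:=s$. The second derivatives of the tuple
\begin{gather}\label{eq:vector potential}
\left(\eta^{1\mu}\p_\mu F,\ldots,\eta^{N\mu}\p_\mu F,F^o\right)
\end{gather}
define the commutative product
\begin{gather}\label{eq:extended product}
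\p_\alpha\circ\p_\beta=c^\mu_{\alpha\beta}\p_\mu+(\p_\alpha\p_\beta F^o)\p_s,\qquad X\circ\p_s=X(\p_sF^o)\p_s\quad\text{for every vector field $X$}.
\end{gather}
Its associativity is the system~\eqref{eq:open1},~\eqref{eq:open2}, and~\eqref{eq:unit} says that $\p_1$ is its unit. This remark is due to P.~Rossi (see~\cite{BB21}).


\section{Saito Frobenius manifolds of types $A$ and $D$}\label{section:saito}

Let $W$ be $A_N$, $N\ge1$, or $D_N$, $N\ge4$. The universal unfoldings are
$$
\Lambda_{A_N}=\frac{x^{N+1}}{N+1}+y^2+\sum_{k=1}^Nv_kx^{k-1},\qquad
\Lambda_{D_N}=\frac{x^{N-1}}{N-1}+xy^2+\sum_{k=1}^{N-1}v_kx^{k-1}+v_Ny.
$$
The ring $\mcA_W:=\CC[x,y,v]/(\p_x\Lambda_W,\p_y\Lambda_W)$ is a free $\CC[v]$-module with basis $\phi_k:=\p\Lambda_W/\p v_k$, $1\le k\le N$. Identifying $\p/\p v_k$ with $\phi_k$ gives a product of vector fields on $\CC^N$. The metric $\eta(X,Y)$ is the coefficient in $X\circ Y$ of the basis element $x^{N-1}$ for $A_N$, and of the basis element $x^{N-2}$ for $D_N$.

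By~\cite{Sai83,Dub98} these data form a Frobenius manifold, whose potential we denote by $F_W$. Its flat coordinates are normalized by $t^\alpha=v_\alpha+O(v^2)$. Two systems of flat coordinates differ by an affine map, so {\it any coordinates with this normalization in which $\eta$ is constant are the flat coordinates}.


\section{The extended $r$-spin potential and its Hessian}\label{section:hessian}

Put $h:=N+1$ and $t^h:=s$. Define the polynomial $f=F^o_{A_N}(t^1,\ldots,t^N,s)$ by its Taylor coefficients: for $1\le a_1,\ldots,a_n\le h$,
\begin{gather}\label{eq:definition}
\left.\frac{\p^nf}{\p t^{a_1}\cdots\p t^{a_n}}\right|_{0}=
\begin{cases}
(n-2)!,&\text{if $\sum_{i=1}^n(h+1-a_i)=h+1$},\\
0,&\text{otherwise}.
\end{cases}
\end{gather}
By~\cite[Proposition~5.1]{BCT18}, this polynomial equals $(-r)^{-2}F^\ext(-rt^1,\ldots,-rt^N,-rs)$, where $r=h$ and $F^\ext$ is the genus zero primary potential of closed extended $r$-spin theory. So it is the function $F^o_{A_N}$ of~\cite[Section~4]{BB21}. Our arguments use only formula~\eqref{eq:definition}.

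Subscripts on $f$ and on $\lambda:=\p_sf$ denote derivatives in the variables $t^a$, and a prime denotes $\p_s$. The polynomial $f$ is homogeneous of weight $h+1$ when $t^a$ has weight $h+1-a$, and~\eqref{eq:definition} gives
\begin{gather}\label{eq:lambda}
\lambda=\frac{s^h}{h}+\sum_{k=1}^Nu_k(t)s^{k-1},\qquad u_k=t^k+\left(\text{terms of degree $\ge2$ in $t^{k+1},\ldots,t^N$}\right).
\end{gather}
In particular, $t\mapsto u(t)$ is a polynomial automorphism of $\CC^N$.

We work with formal Laurent series in $s^{-1}$ over $\CC[t^1,\ldots,t^N]$. We write $(\cdot)_+$ for the polynomial part and $\res$ for the coefficient of the power $-1$. Let $\kappa=s+O(s^{-1})$ be the series defined by
$$
s=\kappa-T(\kappa),\qquad T(z):=\sum_{\alpha=1}^Nt^\alpha z^{\alpha-h}.
$$

\begin{lemma}\label{lemma:hessian}
For $1\le a,b\le h$ we have $f_{ab}=\left(\kappa^{a+b-h-1}\kappa'\right)_+$.
\end{lemma}
\begin{proof}
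Put $j:=a+b-h-1$ and let $m\ge0$. By the change of variable $z=\kappa(s)$ and the binomial theorem, the coefficient of $s^m$ in $\kappa^j\kappa'$ is
$$
\res_s\frac{\kappa^j\kappa'}{s^{m+1}}=\res_z\frac{z^j}{(z-T(z))^{m+1}}=\sum_{n\ge0}\frac{(m+n)!}{m!\,n!}\res_z z^{j-m-n-1}T(z)^n.
$$
The last residue is the sum of the monomials $t^{\alpha_1}\cdots t^{\alpha_n}$ over all $(\alpha_1,\ldots,\alpha_n)\in\{1,\ldots,N\}^n$ with $m+\sum_i(h+1-\alpha_i)=j$. Since $j=(h+1)-(h+1-a)-(h+1-b)$, this is exactly the coefficient of $s^m$ in the Taylor expansion of $f_{ab}$ given by~\eqref{eq:definition}.
\end{proof}

\begin{proposition}\label{proposition:division}
For $1\le\alpha,\beta\le N$ we have
\begin{gather}\label{eq:division}
\lambda_\alpha\lambda_\beta=\lambda'f_{\alpha\beta}+\rho_{\alpha\beta},\qquad\text{where}\quad\rho_{\alpha\beta}=\delta_{\alpha+\beta,h}\,s^{N-1}+(\text{lower powers of $s$}).
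\end{gather}
\end{proposition}
\begin{proof}
For $1\le a\le h$ the series $\kappa^{a-1}\kappa'=s^{a-1}+\ldots$ is a derivative, so it has no term in $s^{-1}$. The lemma with $b=h$ therefore gives $\lambda_a=\kappa^{a-1}\kappa'\left(1+O(s^{-a-1})\right)$. Taking $a=\alpha,\beta,h$, we get
$$
\frac{\lambda_\alpha\lambda_\beta}{\lambda'}=\kappa^{\alpha+\beta-h-1}\kappa'+O(s^{\max(\alpha,\beta)-h-2}).
$$
The error term is $O(s^{-3})$. Hence the polynomial part of the left-hand side is $f_{\alpha\beta}$, again by the lemma, and its residue is $\res_zz^{\alpha+\beta-h-1}=\delta_{\alpha+\beta,h}$. As $\lambda'$ is monic of degree $N$, this is~\eqref{eq:division}.
\end{proof}


\section{The extended Dubrovin--Saito construction}\label{section:main}

\subsection{The extended ring}

We recall the construction of~\cite{BB21}, writing $s$ for the coordinate called $v_{N+1}$ there. Put
\begin{align*}
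M^\ext_{A_N}&:=\CC^N\times\CC,&\mcO&:=\CC[v,s],&(x_0,y_0)&:=(s,0),&&\text{if $W=A_N$},\\
M^\ext_{D_N}&:=\CC^N\times\CC^*,&\mcO&:=\CC[v,s^{\pm1}],&(x_0,y_0)&:=\left(s^2/2,-v_N/s^2\right),&&\text{if $W=D_N$},
\end{align*}
so that $x_0'$ equals $1$ or $s$ and is invertible in $\mcO$. Define
$$
\mcA^\ext_W:=\mcO[x,y,w]\big/\big(w-x_0'\,\p_x\Lambda_W,\ \p_y\Lambda_W,\ (x-x_0)w\big),\qquad\lambda_W:=\Lambda_W(x_0,y_0,v)\in\mcO.
$$

\begin{lemma}\label{lemma:ring}
The $\mcO$-module $\mcA_W^\ext$ is free with basis $\phi_1,\ldots,\phi_N,w$, and $\mcA_W^\ext/(w)=\mcA_W\otimes_{\CC[v]}\mcO$. Moreover,
\begin{gather}\label{eq:times w}
g(x,y)w=g(x_0,y_0)w\quad\text{for $g\in\mcO[x,y]$},\qquad\phi_kw=\frac{\p\lambda_W}{\p v_k}w,\qquad w^2=\lambda_W'w.
\end{gather}
\end{lemma}
\begin{proof}
The relations $xw=x_0w$ and $w\,\p_y\Lambda_W=0$ give $yw=y_0w$, whence the first formula in~\eqref{eq:times w}. The other two follow from it by the chain rule, because $\p_y\Lambda_W$ vanishes at $(x_0,y_0)$. So the ideal $(w)$ equals $\mcO w$. It is free, since $(x,y,w)\mapsto(x_0,y_0,\lambda'_W)$ defines an $\mcO$-algebra homomorphism to the domain $\mcO$, and $\lambda_W'\ne0$. The description of the quotient is clear from the relations, and the quotient is free with basis $\phi_1,\ldots,\phi_N$.
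\end{proof}

Identifying $\p/\p v_k$ with $\phi_k$ and $\p_s$ with $w$, we obtain a commutative associative product on $M^\ext_W$ with unit $\p/\p v_1$. By the lemma it agrees with the Saito product modulo $\p_s$, and $X\circ\p_s=X(\lambda_W)\p_s$ for all $X$.

Now let $t^\alpha=v_\alpha+O(v^2)$ be coordinates on $\CC^N$ with $\p_1=\p/\p v_1$. The field $\p_\alpha$ corresponds to $\p_\alpha\Lambda_W$. By Section~\ref{section:saito}, the $t^\alpha$ are the flat coordinates and the product has the form~\eqref{eq:extended product}, with $F=F_W$, as soon as we check that
\begin{enumerate}
\item[(i)] $\p_sF^o=\lambda_W$;
\item[(ii)] $\eta(\p_\alpha,\p_\beta)$ is constant;
\item[(iii)] the coefficient of $w$ in $\p_\alpha\circ\p_\beta$ is $\p_\alpha\p_\beta F^o$.
\end{enumerate}
By Section~\ref{section:flat}, we then have a flat F-manifold with vector potential~\eqref{eq:vector potential}.

\subsection{$A_N$-case}

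\begin{theorem}\label{theorem:A}
Let $t^1,\ldots,t^N$ be the flat coordinates of the Saito Frobenius manifold of type $A_N$. The product on $M^\ext_{A_N}$ defines a flat F-manifold with flat coordinates $t^1,\ldots,t^N,s$ and vector potential $\left(\eta^{1\mu}\p_\mu F_{A_N},\ldots,\eta^{N\mu}\p_\mu F_{A_N},F^o_{A_N}\right)$.
\end{theorem}
\begin{proof}
We define coordinates $t^\alpha$ by $v_k=u_k(t)$, as in~\eqref{eq:lambda}, and check (i)--(iii). We have $\Lambda_{A_N}=\lambda(t,x)+y^2$, which gives~(i). The field $\p_\alpha$ corresponds to $\lambda_\alpha(t,x)$, and $w=\lambda'(t,x)$. By~\eqref{eq:division} and~\eqref{eq:times w},
$$
\p_\alpha\circ\p_\beta=\rho_{\alpha\beta}(t,x)+f_{\alpha\beta}(t,x)w=\rho_{\alpha\beta}(t,x)+f_{\alpha\beta}(t,s)w.
$$
Since $\rho_{\alpha\beta}$ has degree less than $N$, this is the expansion in the basis. It gives (iii), and also $\eta(\p_\alpha,\p_\beta)=\delta_{\alpha+\beta,h}$, which is~(ii).
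\end{proof}

\subsection{$D_N$-case}

Put
\begin{gather}\label{eq:FoD}
F^o_{D_N}:=\frac{s^{2N-1}}{2^{N-1}(N-1)(2N-1)}+\sum_{k=1}^{N-1}\frac{v_ks^{2k-1}}{2^{k-1}(2k-1)}+\frac{v_N^2}{2s}.
\end{gather}

\begin{theorem}\label{theorem:D}
Let $t^1,\ldots,t^N$ be the flat coordinates of the Saito Frobenius manifold of type $D_N$. The product on $M^\ext_{D_N}$ defines a flat F-manifold with flat coordinates $t^1,\ldots,t^N,s$ and vector potential $\left(\eta^{1\mu}\p_\mu F_{D_N},\ldots,\eta^{N\mu}\p_\mu F_{D_N},F^o_{D_N}\right)$.
\end{theorem}
\begin{proof}
Let $f$ and $\lambda$ be the polynomials of Section~\ref{section:hessian} for $A_{2N-3}$, and set
\begin{gather}\label{eq:G}
G:=2\sqrt2\,f(\tau,p),\qquad\tau:=\tfrac12\left(t^1,0,t^2,0,\ldots,0,t^{N-1}\right),\qquad p:=s/\sqrt2.
\end{gather}
The nonzero entries of $\tau$ occupy variables of even weight, while $f$ has odd weight $2N-1$. So $f(\tau,p)$ is odd in $p$. By~\eqref{eq:lambda},
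$$
\p_sG=2\lambda(\tau,p)=P(p^2),\qquad P(x):=\frac{x^{N-1}}{N-1}+\sum_{k=1}^{N-1}v_kx^{k-1},\qquad v_k:=2u_{2k-1}(\tau).
$$
These formulas and $v_N:=t^N$ define coordinates $t^\alpha=v_\alpha+O(v^2)$ with $\p_1=\p/\p v_1$, and $\Lambda_{D_N}=P(x)+xy^2+v_Ny$. Since $G$ is the odd primitive of $P(s^2/2)$, we have $F^o_{D_N}=G+v_N^2/(2s)$. Its $s$-derivative is $P(x_0)-v_N^2/(2s^2)=\lambda_{D_N}$, which is~(i).

Let $1\le\alpha,\beta\le N-1$. Write $P_\alpha:=\p_\alpha P$ and $P':=\p_xP$, and define polynomials $R_{\alpha\beta}$ by $\p_\alpha\p_\beta G=sR_{\alpha\beta}(p^2)$. At the point $(\tau,p)$ we have
$$
\lambda_{2\alpha-1}=P_\alpha(p^2),\qquad\lambda'=pP'(p^2),\qquad f_{2\alpha-1,2\beta-1}=2pR_{\alpha\beta}(p^2).
$$
With $x=p^2$, the division~\eqref{eq:division} therefore reads
$$
P_\alpha P_\beta=2xP'R_{\alpha\beta}+r_{\alpha\beta},\qquad r_{\alpha\beta}=\delta_{\alpha+\beta,N}\,x^{N-2}+(\text{lower powers of $x$}).
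$$
Here $\deg P_\alpha\le N-2$, and so $\deg R_{\alpha\beta}\le N-3$.

The relations of $\mcA^\ext_{D_N}$ are $P'(x)+y^2=w/s$, $2xy=-v_N$ and $2xw=s^2w$. Multiplying the first by $2x$ gives $2xP'(x)=v_Ny+sw$. Hence
\begin{align*}
\p_\alpha\circ\p_\beta&=r_{\alpha\beta}(x)+v_N\,yR_{\alpha\beta}(x)+(\p_\alpha\p_\beta G)\,w,\\
\p_\alpha\circ\p_N&=yP_\alpha(x),\\
\p_N\circ\p_N&=-P'(x)+w/s.
\end{align*}
If $\deg g\le N-2$, the relation $2xy=-v_N$ turns $yg(x)$ into a combination of $y,1,x,\ldots,x^{N-3}$, which involves neither $x^{N-2}$ nor $w$. So the coefficients of $x^{N-2}$ in the three products are $\delta_{\alpha+\beta,N}$, $0$ and $-1$, which is~(ii). The coefficients of $w$ are $\p_\alpha\p_\beta G$, $0$ and $1/s$. These are the corresponding second derivatives of $G+(t^N)^2/(2s)$, which is~(iii).
\end{proof}

\begin{corollary}\label{corollary}
For $W=A_N,D_N$ the function $F^o_W$ satisfies \eqref{eq:open1}--\eqref{eq:unit} with $F=F_W$, and $\p_sF^o_W=\lambda_W$. In particular, the functions $v_k(t)$ (for $D_N$ and $k=N$, the function $v_N^2$) are constant multiples of coefficients of powers of $s$ in $F^o_W$. The function $F^o_{D_N}$ is homogeneous of weight $2N-1$ when $t^\alpha$ has weight $2(N-\alpha)$ for $\alpha<N$, $t^N$ has weight $N$ and $s$ has weight $1$.
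\end{corollary}
\begin{proof}
Combine the two theorems with Section~\ref{section:flat}, property (i) and formula~\eqref{eq:G}.
\end{proof}

\begin{example}
With lower indices on the flat coordinates, formula~\eqref{eq:definition} gives
$$
F^o_{A_5}(t_1,0,t_3,0,t_5,s)=\frac{s^7}{42}+\frac{t_5s^5}{5}+\left(\frac{t_5^2}{2}+\frac{t_3}{3}\right)s^3+\left(\frac{t_5^3}{3}+t_3t_5+t_1\right)s.
$$
The substitution~\eqref{eq:G} then yields the potential listed in~\cite{BB21},
$$
F^o_{D_4}=\frac{s^7}{168}+\frac{t_3s^5}{20}+\left(\frac{t_3^2}{8}+\frac{t_2}{6}\right)s^3+\left(\frac{t_3^3}{12}+\frac{t_2t_3}{2}+t_1\right)s+\frac{t_4^2}{2s}.
$$
\end{example}


\section{Polynomial solutions for finite irreducible Coxeter groups}\label{section:coxeter}

\subsection{Frobenius manifolds of Coxeter groups}

Let $W$ be a finite irreducible Coxeter group of rank $N$ with Coxeter number $h$, and let $V$ be its complexified reflection representation. We use the following facts about the Frobenius structure on $V/W$ from~\cite{Dub98} and~\cite[Lectures~3 and~4]{Dub96}. The flat coordinates $t^\alpha$ are homogeneous generators of $\CC[V]^W$ of degrees $d_\alpha$, with $d_1=h$. The Euler field is $E=E^\alpha\p_\alpha$, where $E^\alpha=d_\alpha t^\alpha/h$. Up to a constant factor, the invariant inner product on $V^*$ has components $\eta^{\alpha\nu}E^\mu c^\beta_{\mu\nu}$, and the contravariant Christoffel symbols of this metric are $\Gamma^{\alpha\beta}_\gamma=\frac{d_\beta-1}{h}\eta^{\alpha\nu}c^\beta_{\nu\gamma}$.

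Consequently, the operator $E\circ$ is invertible away from the mirrors. Moreover, a function $p$ on a small ball in $V$ avoiding the mirrors is affine if and only if
\begin{gather}\label{eq:periods}
E^\mu c^\nu_{\mu\alpha}\,\p_\nu\p_\beta p=\sum_{\nu=1}^N\frac{1-d_\nu}{h}\,c^\nu_{\alpha\beta}\,\p_\nu p,\qquad1\le\alpha,\beta\le N.
\end{gather}

For $W=A_N$ this structure is the Saito one. By~\cite{Zub94}, the Frobenius manifolds of $B_N$ and $I_2(k)$ are the subspaces $\{(t^1,0,t^2,\ldots,0,t^N)\}$ and $\{(t^1,0,\ldots,0,t^2)\}$ of those of $A_{2N-1}$ and $A_{k-1}$, and these subspaces are closed under the product. Let $F^o_{B_N}$ and $F^{o,+}_{I_2(k)}$ be the restrictions of $F^o_{A_{2N-1}}$ and $F^o_{A_{k-1}}$ to them, and put $F^{o,-}_{I_2(k)}:=2t^1s-F^{o,+}_{I_2(k)}$.

\subsection{Homogeneous polynomial solutions}

Give $t^\alpha$ the weight $d_\alpha$ and $s$ the weight $1$. In this section a {\it solution} means a polynomial of weight $h+1$ satisfying \eqref{eq:open1}--\eqref{eq:unit}. Up to constant and linear terms, these are the homogeneous polynomial solutions of~\cite{BB21}. We treat $B_2$ as $I_2(4)$.

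\begin{theorem}[{\cite[Theorems~6.1 and~6.2]{BB21}}]\label{theorem:coxeter}
Solutions exist only for the groups $A_N$, $B_N$ and $I_2(k)$. They are exactly the functions $\eps^{-1}F^o(t,\eps s)$, where
$$
\begin{array}{c|ccccc}
W&A_1&A_N,\ N\ge2&B_N,\ N\ge3&I_2(k),\ k\text{ odd}&I_2(k),\ k\text{ even}\\\hline
F^o&F^o_{A_1}&F^o_{A_N}&F^o_{B_N}&F^{o,+}_{I_2(k)}&F^{o,\pm}_{I_2(k)}\\
\eps\in&\CC&\CC^*&\CC&\CC^*&\CC
\end{array}
$$
(In the cases where $\eps=0$ is allowed, $F^o$ is odd in $s$, so the expression is polynomial in $\eps$.)
\end{theorem}
\begin{proof}
The listed functions are solutions. For $A_N$ this is Corollary~\ref{corollary}. The equations survive the rescaling and the restriction to the two subspaces above. For $I_2(k)$ the only equation not implied by~\eqref{eq:unit} is $c^1_{22}+\p_2^2F^o\,\p_s^2F^o=(\p_2\p_sF^o)^2$, and it is unchanged when $F^o-t^1s$ changes sign. For $k=2l$ the two families are disjoint, because at $s=0$ the $s$-derivatives of their members equal $t^1\pm(t^2)^l/l$, by~\eqref{eq:definition}.

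Conversely, let $f$ be a solution. Put $\lambda:=\p_sf$ and $m:=\deg_s\lambda\le h$. By~\eqref{eq:unit} and homogeneity, $f_1=s$. So $\lambda-t^1$ does not involve $t^1$, and $\lambda$ is irreducible in $\CC[t,s]$. Equation~\eqref{eq:open2} reads
\begin{gather}\label{eq:open2 again}
\lambda_\alpha\lambda_\beta=c^\mu_{\alpha\beta}\lambda_\mu+\lambda'f_{\alpha\beta}.
\end{gather}

\medskip

\noindent{\it Case $m\ge1$.} By irreducibility, $\lambda$ has $m$ simple roots in $s$ near a generic point of $V$. Let $p(t)$ be one of them and put $H(t):=f(t,p(t))$. Then $p_\alpha=-\lambda_\alpha/\lambda'$ and $H_\alpha=f_\alpha(t,p)$. In particular $H_1=p$, and by~\eqref{eq:open2 again}
$$
H_{\alpha\beta}=f_{\alpha\beta}-\frac{\lambda_\alpha\lambda_\beta}{\lambda'}=c^\mu_{\alpha\beta}p_\mu.
$$
Applying $\p_1$, and using $\p_1c^\mu_{\alpha\beta}=0$, we get $p_{\alpha\beta}=c^\mu_{\alpha\beta}p_{\mu1}$. Thus the value of the Hessian of $p$ on a pair $(X,Y)$ depends only on $X\circ Y$. Its values on $(E\circ\p_\alpha,\p_\beta)$ and $(E,\p_\alpha\circ\p_\beta)$ therefore agree. Homogeneity gives $E(p)=p/h$, and hence $E^\mu p_{\mu\nu}=\frac{1-d_\nu}{h}p_\nu$. So this equality of values is~\eqref{eq:periods}. Being affine and homogeneous of degree $1$, the root $p$ is a linear form on $V$. It follows that
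$$
\lambda=a(t)\prod_{\ell\in S}(s-\ell)
$$
for a set $S\subset V^*$ of $m\le h$ elements, first locally and then identically. The set $S$ is $W$-stable because $\lambda$ is invariant, and $0\notin S$ because $\lambda|_{s=0}$ contains $t^1$.

The stabilizer of a nonzero element of $V^*$ is a proper parabolic subgroup. The least index of such a subgroup is read off from the orders of the Coxeter groups~\cite[Chapters~1 and~2]{Hum90}:
$$
\begin{array}{c|cccccccccc}
W&A_N&B_N&I_2(k)&D_N&E_6&E_7&E_8&F_4&H_3&H_4\\\hline
h&N+1&2N&k&2N-2&12&18&30&12&10&30\\
\text{least index}&N+1&2N&k&2N&27&56&240&24&12&120
\end{array}
$$
So $W$ is $A_N$, $B_N$ or $I_2(k)$, $m=h$, and $S$ is the orbit of a multiple of a fundamental weight $\omega_j$ whose stabilizer has index $h$. For $A_N$ the index is $\binom{N+1}{j}$, so $j\in\{1,N\}$, and $\omega_N$ is conjugate to $-\omega_1$. For $B_N$, $N\ge3$, it is $2^j\binom Nj$, so $j=1$. For $I_2(k)$ the weights lie on mirrors, which form one class for odd $k$ and two for even $k$. Up to a scalar, there is thus one choice of $S$, or at most two for $I_2(2l)$.

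As $m=h$, the factor $a$ is a constant, fixed by $\lambda_1=1$. So $S$ determines $\lambda$, and $\lambda$ determines $f$ by~\eqref{eq:open2 again} and homogeneity. The rescaling replaces $S$ by $\eps^{-1}S$. The listed functions with $\eps\ne0$ therefore exhaust this case.

\medskip

\noindent{\it Case $m=0$.} Contracting~\eqref{eq:open2 again} with $E^\alpha$ gives $\lambda\lambda_\beta=E^\alpha c^\mu_{\alpha\beta}\lambda_\mu$. Since $\lambda_1=1$, the operator $E\circ$ is singular wherever $\lambda=0$. So $\lambda$, as a polynomial on $V$, is a product of equations of mirrors. By invariance their multiplicities are even and constant on conjugacy classes. By irreducibility in $\CC[t]$, the polynomial $\lambda$ is then proportional to the product of the squared equations of the mirrors in one class, and this class has $h/2$ elements.

There are $Nh/2$ mirrors in all~\cite[Chapter~3]{Hum90}. They form a single class, except for $B_N$, $F_4$ and $I_2(2l)$, where there are two classes of sizes $(N,N^2-N)$, $(12,12)$ and $(l,l)$. Together with $\lambda_1=1$, this leaves one possible $\lambda$ for $A_1$ and for $B_N$, $N\ge3$, two for $I_2(2l)$, and none otherwise. For these groups all $d_\alpha$ are even and $h+1$ is odd, so $f|_{s=0}=0$ and $f=s\lambda$. The listed functions with $\eps=0$ therefore exhaust this case.
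\end{proof}


\end{document}
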